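\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}

\newcommand\F{{\mathbb F}}
\newcommand\T{{\mathcal T}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\abs[1]{|#1|}
\newcommand\quo[2]{#1\bmod#2}
\newcommand\gen[1]{\langle#1\rangle}
\newcommand\diminf{\underline{\dim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the dimension formula for binary spinal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siegenthaler~\cite{siegenthaler} expressed the Hausdorff dimension of a level-transitive spinal group on the binary tree in terms of its defining sequence of linear forms.

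We give a short proof of his formula. It rests on a single index computation, in which a dihedral subgroup and a dihedral quotient give matching bounds. The orders of all the level quotients follow, as a sum with one term for each linear form that depends on the later ones.
\end{abstract}
\maketitle

\section{Introduction}
Ab\'ert and Vir\'ag~\cite{abert_virag} proved by random methods that every number in $[0,1]$ is the Hausdorff dimension of a finitely generated group acting on the binary tree. Explicit values were found by \v{S}uni\'c~\cite{sunic} for a family of self-similar spinal groups, and by Siegenthaler~\cite{siegenthaler} for all level-transitive binary spinal groups, some of which have transcendental dimension. On the $p$-adic tree with $p$ odd, Fern\'andez-Alcober and Zugadi-Reizabal~\cite{fa_zr} showed that spinal groups have rational dimension.

In this article we reprove Siegenthaler's formula. The original argument, the only one known to us, follows certain normal closures down the tree. Their indices are found in two lemmata, with six cases in all and two constructions of parity homomorphisms, and the resulting recursion is unwound in several stages. We compute instead the index of a finite spinal group in the wreath product that naturally contains it. A dihedral subgroup bounds this index from above. For the lower bound we observe that the index cannot grow on passing to a quotient, and we pass to the group of a constant sequence, which is dihedral. No normal closure has to be determined, and no stabilizer other than that of the first level is used.

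Several ingredients have earlier sources. Dihedral groups and parities are central in~\cite{siegenthaler}: our Lemma~\ref{lem_parity} recasts the first of the two constructions there, and the choice of levels in the final limit is also taken from that paper. For Grigorchuk groups, the dihedral subgroups we use appear in work of Pervova, recalled in~\cite[Section~3]{noce_thill}, and Lemma~\ref{lem_functor} is the functoriality noted by Kassabov and Pak~\cite{kassabov_pak}. A different reduction to $2$-generator spinal groups, by semidirect decompositions, is the main tool of~\cite{fa_zr}. Indices in wreath products are used to compute dimensions of self-similar groups in~\cite{sunic,petschick_rajeev,farina}.

Sections~\ref{sec_hd} and~\ref{sec_sg} fix the notation. The formula is stated in Section~\ref{sec_main} and proved in Section~\ref{sec_pr}. The only result we quote without proof is the standard expression~\eqref{eq_dim} for the dimension.

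\section{Hausdorff dimension}\label{sec_hd}
The vertices of the binary rooted tree $\T$ are the finite words over $\{0,1\}$, and level $m$ consists of the words of length $m$. For $G\leq\aut\T$, let $\quo{G}{m}$ be the group induced by $G$ on level $m$, and let $\dim_HG$ be the Hausdorff dimension of the closure of $G$. Since $\quo{\aut\T}{m}$ has order $2^{2^m-1}$, the theorem of Abercrombie~\cite{abercrombie} and Barnea and Shalev~\cite{barnea_shalev} reads
\begin{align}\label{eq_dim}
  \dim_HG=\liminf_{m\to\infty}\frac{\log_2\abs{\quo{G}{m}}}{2^m}.
\end{align}

The \emph{swap} at a vertex $v$ is the automorphism that exchanges $v0z$ and $v1z$ for all words $z$ and fixes the other vertices. We write $a$ for the swap at the root, and put $A=\gen{a}$. An automorphism fixing level $1$ is written as the pair $(x,y)$ of its actions below $0$ and $1$. Thus $(x,y)^a=(y,x)$.

\section{Spinal groups}\label{sec_sg}
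We consider the following case of the construction in~\cite{bartholdi_sunic}. Fix a finite elementary abelian $2$-group $B$. A \emph{letter} is a non-zero element of the dual space $B^*=\operatorname{Hom}(B,\F_2)$. Given an infinite sequence of letters $\omega=\omega_1\omega_2\dots$, let $b\in B$ act on $\T$ as the product of the swaps at the vertices $1^{j-1}0$ with $\omega_j(b)=1$. The \emph{spinal group} $G_\omega$ is generated by $a$ and these automorphisms.

The group $\quo{G_\omega}{m}$ depends only on the word $w=\omega_1\dots\omega_{m-1}$, and we denote it by $G_w$. The names $a$ and $b$ are kept for the generators of all these groups, although $B$ need not act faithfully. For the empty word we have $G_\varnothing=A$, with $B$ acting trivially. For a letter $\psi$ and a word $w$ we have
\begin{align}\label{eq_rec}
  G_{\psi w}\leq G_w\wr C_2=(G_w\times G_w)\rtimes A,\qquad b=(a^{\psi(b)},b).
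\end{align}
Moreover $G_{\psi w}=S_{\psi w}\rtimes A$, where $S_{\psi w}=\gen{B,B^a}\leq G_w\times G_w$ is the stabilizer of level $1$.

We write $\gen{w}$ for the subspace of $B^*$ spanned by the letters of $w$. A \emph{syllable} of a word or sequence is a maximal block of equal consecutive letters. If $\omega$ is not eventually constant, its \emph{syllable form} is $\omega=\psi_1^{a_1}\psi_2^{a_2}\dots$, with $a_j\geq1$ and $\psi_j\neq\psi_{j+1}$. We then put
\begin{align*}
  s_0=0,\qquad s_k=a_1+\dots+a_k,\qquad \Sigma_k=\sum_{j=1}^k2^{s_{j-1}}a_j.
\end{align*}

\section{Main theorem}\label{sec_main}
\begin{definition}
We let $\diminf(\omega)$ be the eventual value of the non-increasing sequence $j\mapsto\dim\gen{\omega_j,\omega_{j+1},\dots}$.
\end{definition}

\begin{theorem}[Siegenthaler]\label{th_main}
Let $\omega=\psi_1^{a_1}\psi_2^{a_2}\dots$ be in syllable form, with $\diminf(\omega)=n\geq2$. For $2\leq i\leq n-1$ and large $k$, let $\lambda_i=\lambda_i(k)$ be the least $\lambda$ such that $\dim\gen{\psi_{\lambda+1},\dots,\psi_k}=i$. Then
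\begin{align*}
  \dim_HG_{\omega}=\frac{1}{2}\liminf_{k\to\infty}\left(\frac{\Sigma_k}{2^{s_k}}
+\frac{1}{2^{s_k}}\sum_{i=2}^{n-1}2^{s_{\lambda_i}}\left(2-\frac{1}{2^{a_{\lambda_i}}}\right)
+\frac{1}{2^{a_k}}\left(1-\frac{1}{2^{a_{k-1}}}\right)\right).
\end{align*}
\end{theorem}

\begin{remark}
In the arXiv version of~\cite{siegenthaler} the condition on $\lambda$ is printed as
\begin{align*}
  \dim(\quo{\sigma^{s_\lambda}\omega}{(s_{k+1}-s_\lambda)})=i,
\end{align*}
where $\sigma$ is the shift and $\dim(\quo{\omega}{m})=\dim\gen{\omega_1,\dots,\omega_{m-1}}$. Here $s_{k+1}$ is a misprint for $s_k+1$, the level used in the proof given there. With $s_k+1$ the condition is exactly ours. The correction is necessary: if $\omega$ has period $\psi_1^2\psi_2^2\psi_3^2$ with $\psi_1,\psi_2,\psi_3$ independent, then the dimension is $185/384$, whereas the printed condition would give $31/48$.
\end{remark}

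\section{Proof of the main theorem}\label{sec_pr}
The quantity to be computed is
\begin{align}\label{eq_q}
  q(\psi w)=\log_2\abs{G_w\wr C_2:G_{\psi w}}=1+2\log_2\abs{G_w}-\log_2\abs{G_{\psi w}}.
\end{align}
For words $u$ and $v$, we write $G_u\to G_v$ if there is a homomorphism from $G_u$ to $G_v$ sending $a$ to $a$ and each $b\in B$ to $b$. The action on level $1$ shows that $G_u\to G_\varnothing$ for all $u$.

\begin{lemma}\label{lem_functor}
If $G_u\to G_v$, then $G_{\psi u}\to G_{\psi v}$ and $q(\psi u)\geq q(\psi v)$ for every letter $\psi$.
\end{lemma}
\begin{proof}
Applying the homomorphism in both coordinates gives an epimorphism from $G_u\wr C_2$ to $G_v\wr C_2$. By~\eqref{eq_rec} it sends the generators of $G_{\psi u}$ to those of $G_{\psi v}$.
\end{proof}

\begin{lemma}\label{lem_dihedral}
Let $c\in B$. If $\psi(c)=0$, then $(ac)^4=1$ in $G_{\psi w}$. If $\psi(c)=1$, then the order of $ac$ in $G_{\psi w}$ is twice its order in $G_w$. Consequently $q(\psi^{e+1})=e+2$ for $e\geq1$.
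\end{lemma}
\begin{proof}
The element $ac$ moves level $1$, so it has even order. Its square $c^ac$ equals $(c,c)$ in the first case and $(ca,ac)$ in the second, which proves the first two claims. If $\psi(c)=1$ and $e\geq1$, then $G_{\psi^e}$ is generated by the involutions $a$ and $c$, whose product has order $2^{e+1}$. Hence $\abs{G_{\psi^e}}=2^{e+2}$, and~\eqref{eq_q} gives the last claim.
\end{proof}

\begin{lemma}\label{lem_parity}
If the letter $\psi$ lies in $\gen{w}$, then $G_w\to G_\psi$.
\end{lemma}
\begin{proof}
Write $w=\varphi u$ and $\psi=\varepsilon\varphi+\psi'$, where $\varphi$ is a letter, $\varepsilon\in\F_2$ and $\psi'\in\gen{u}$. Let $\pi_i:G_u\to\F_2$ be the parity of the action on level $i+1$. A swap at level $j\leq i$ induces $2^{i-j}$ transpositions there. So for $i\geq1$ the homomorphism $\pi_i$ kills $a$ and agrees on $B$ with the $i$th letter of $u$, and some sum $\pi$ of these satisfies $\pi(a)=0$ and $\pi(b)=\psi'(b)$. Define a homomorphism $\chi$ on $S_w$ by $\chi(x,y)=\varepsilon\pi_0(x)+\pi(y)$. By~\eqref{eq_rec} we have $\chi(b)=\psi(b)$ and $\chi(b^a)=0$. The homomorphism $g\mapsto(a^{\chi(g)},a^{\chi(g^a)})$ from $S_w$ to $A\times A$ commutes with conjugation by $a$ and sends $b$ to $(a^{\psi(b)},1)$. It therefore extends to the required map on $G_w=S_w\rtimes A$.
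\end{proof}

\begin{definition}
A position $i$ of the word $\omega_1\dots\omega_{m-1}$ is \emph{redundant} if $\omega_i\in\gen{\omega_{i+1},\dots,\omega_{m-1}}$. We let $t(i)$ be the number of positions before the syllable containing $i$.
\end{definition}

Only the last position of a syllable can fail to be redundant. The next proposition is the heart of the proof.

\begin{proposition}\label{prop_index}
Let $e$ be the number of redundant positions in the first syllable of $\psi w$. Then $q(\psi w)=0$ if $e=0$, and $q(\psi w)=e+2$ otherwise.
\end{proposition}
\begin{proof}
Write $w=\psi^ru$, where $u$ is empty or begins with a letter other than $\psi$. Put $\delta=1$ if $\psi\in\gen{u}$, and $\delta=0$ otherwise. Then $e=r+\delta$.

\emph{Lower bound.} We have $G_u\to G_{\psi^\delta}$, by Lemma~\ref{lem_parity} if $\delta=1$. So Lemma~\ref{lem_functor} gives $G_w\to G_{\psi^e}$, and then $q(\psi w)\geq q(\psi^{e+1})$. The right-hand side is $e+2$ if $e\geq1$.

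\emph{Upper bound.} The group $S_{\psi w}$ projects onto both factors of $G_w\times G_w$. Hence the subgroup $N=\{y:(1,y)\in S_{\psi w}\}$ is normal in $G_w$ and $\abs{S_{\psi w}}=\abs{G_w}\,\abs{N}$, so that $q(\psi w)=\log_2\abs{G_w:N}$. By~\eqref{eq_rec}, $N$ contains every $b\in\ker\psi$. Thus $G_w=N\gen{a,c}$ for any $c\in B$ with $\psi(c)=1$.

Choose such a $c$ which is killed by the first letter of $u$ if $\delta=1$, and by all letters of $u$ if $\delta=0$. This is possible because $\psi$ is not in the span of the letters concerned. In $G_u$ we then have $(ac)^4=1$ in the first case, by Lemma~\ref{lem_dihedral}, and $c=1$ in the second. In both cases $ac$ has order at most $2^{\delta+1}$ in $G_u$, and so at most $2^{e+1}$ in $G_w$, by $r$ applications of the same lemma. Therefore $\abs{G_w:N}\leq\abs{\gen{a,c}}\leq2^{e+2}$. Finally, if $e=0$, then $c=1$ in $G_w$, so $S_{\psi w}$ contains $c^a=(1,a)$ and $N=G_w$.
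\end{proof}

\begin{proposition}\label{prop_order}
For every word $w=\omega_1\dots\omega_{m-1}$,
\begin{align*}
  \log_2\abs{G_w}=2^m-1-\sum_{i\text{ redundant}}\bigl(2^{i+1}-2^{t(i)}\bigr).
\end{align*}
\end{proposition}
\begin{proof}
Put $q_j=q(\omega_j\dots\omega_{m-1})$. Iterating~\eqref{eq_q} gives $\log_2\abs{G_w}=2^m-1-\sum_j2^{j-1}q_j$. By Proposition~\ref{prop_index}, we obtain $q_j$ by counting $2$ if $j$ is redundant, and $1$ for each redundant $i\geq j$ in the syllable of $j$. So a redundant position $i$ contributes to $\sum_j2^{j-1}q_j$ the amount
\begin{equation*}
  2\cdot2^{i-1}+\sum_{j=t(i)+1}^{i}2^{j-1}=2^{i+1}-2^{t(i)}.\qedhere
\end{equation*}
\end{proof}

\begin{example}
For the first Grigorchuk group, $\omega$ runs cyclically through the three letters of $B=C_2\times C_2$. For $m\geq3$ the redundant positions are $1,\dots,m-3$, and $t(i)=i-1$. We recover $\log_2\abs{\quo{G_\omega}{m}}=5\cdot2^{m-3}+2$ and the dimension $5/8$.
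\end{example}

It remains to express Proposition~\ref{prop_order} in syllables and to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{th_main}]
Let $m-1=s_{k-1}+r$ with $k\geq2$ and $1\leq r\leq a_k$, so that $\quo{G_\omega}{m}=G_w$ for $w=\psi_1^{a_1}\dots\psi_{k-1}^{a_{k-1}}\psi_k^r$. The sum of $2^{i+1}-2^{t(i)}$ over \emph{all} positions of $w$ is $2^{m+1}-4-\Sigma_{k-1}-2^{s_{k-1}}r$. The positions that are not redundant are $m-1$, $s_{k-1}$, and the $s_j$ with $j$ in the set
\begin{align*}
  P_k=\{\,j\leq k-2:\psi_j\notin\gen{\psi_{j+1},\dots,\psi_k}\,\}.
\end{align*}
Hence Proposition~\ref{prop_order} becomes
\begin{align*}
  \log_2\abs{\quo{G_\omega}{m}}=3+\Sigma_{k-1}+2^{s_{k-1}}r
  +\sum_{j\in P_k}\bigl(2^{s_j+1}-2^{s_{j-1}}\bigr)+\bigl(2^{s_{k-1}}-2^{s_{k-2}}\bigr).
\end{align*}
All terms are non-negative, and only the third depends on $r$. As $2^{-r}$ and $r2^{-r}$ are non-increasing on the positive integers, the ratio in~\eqref{eq_dim} is smallest, for fixed $k$, when $r=a_k$ and $m=s_k+1$. Therefore
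\begin{align*}
  \dim_HG_{\omega}=\frac{1}{2}\liminf_{k\to\infty}\left(\frac{3+\Sigma_k}{2^{s_k}}
+\frac{1}{2^{s_k}}\sum_{j\in P_k}2^{s_j}\left(2-\frac{1}{2^{a_j}}\right)
+\frac{1}{2^{a_k}}\left(1-\frac{1}{2^{a_{k-1}}}\right)\right).
\end{align*}

Fix $J$ with $\dim\gen{\psi_{J+1},\psi_{J+2},\dots}=n$. For large $k$, the function $j\mapsto\dim\gen{\psi_{j+1},\dots,\psi_k}$ equals $n$ at $J$ and $2$ at $k-2$, and in between it drops, by one, exactly on reaching an element of $P_k$. So the elements of $P_k$ greater than $J$ are $\lambda_2,\dots,\lambda_{n-1}$. The other elements of $P_k$ and the constant $3$ contribute $O(2^{-s_k})$, which does not affect the lower limit.
\end{proof}

\end{document}
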